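# Bounds on multiscaling in superfluid turbulence: Exact results for the HVBK shell model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Hall-Vinen-Bekharevich-Khalatnikov (HVBK) shell model at mutual-friction coefficient $B=3/2$ have found two windows of normal-fluid fraction in which the multiscaling exponents exceed the Kolmogorov values $p/3$. We prove that these windows cannot persist at infinite Reynolds number. For $B>1.498$, every stationary state obeys a lower bound on its third-order structure functions, at every normal-fluid fraction and for all viscosities. In the turbulent limit this excludes exponents above $p/3$ for $p\ge3$. We also prove that the two fluids lock, share their exponents, and obey the exact third-order law of a single fluid. This holds for $B>1.498$ under one uniform power-law bound at fixed viscosity ratio, and for every $B>0$ if the superfluid enstrophy diverges in probability.

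## I. INTRODUCTION

Velocity structure functions of order $p$ decay in the inertial range of a turbulent flow as power laws, with exponents $\zeta_p$. Kolmogorov's 1941 theory (K41) gives $\zeta_p=p/3$, and departures from linearity in $p$ are called multiscaling [1]. For a single fluid, a nonvanishing energy flux forces $\zeta_p\le p/3$ for $p\ge3$. This argument goes back to Onsager, and both it and the associated third-order law have rigorous forms [2–4].

For superfluid turbulence the evidence conflicts. Rusaouen *et al.* measured no temperature dependence of the exponents in helium II [5], whereas Varga *et al.* found enhanced intermittency at intermediate temperatures [6]. Direct numerical simulations of the HVBK equations by Biferale *et al.* also showed an enhancement, but left open whether it survives at large Reynolds number [7]. Zhang *et al.* studied higher-order budgets and reviewed the disagreement [8]. Polanco *et al.* have since argued, using simulations, that the apparent temperature dependence is a Reynolds-number effect [9].

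Shell models reach much larger Reynolds numbers. Wacks and Barenghi built one for the HVBK equations [10] from the Gledzer-Ohkitani-Yamada (GOY) model [11]. In a Sabra variant, Boué *et al.* found effective exponents below the classical ones, over 8–10 shells next to the viscous cutoff [12]. They interpreted this as a bottleneck, and used a closure [13] to argue that the two velocities are locked at larger scales. Shukla and Pandit then surveyed the GOY version [14]. At $B=3/2$ they reported exponents *above* K41 for normal-fluid fractions $0.1<\rho_n/\rho<0.3$ and $0.4<\rho_n/\rho<0.65$. For example, they obtained $\zeta_3\simeq1.11$ and $\zeta_6\simeq2.05$ at $\rho_n/\rho=0.15$.

Onsager's argument does not exclude such values. Mutual friction dissipates energy in every shell, and its coefficient does not vanish with the viscosity. It could therefore drain the cascade. We show that it does not, for the equations of Ref. [14] and without a closure.

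1. For $B>B_0\equiv1.498$, we bound the energy flux and the third-order structure functions from below in *every* stationary state (Theorem 1). This rules out both windows in the turbulent limit (Corollary 1).
2. Under either of two further hypotheses, one of which allows any $B>0$, we prove locking, equality of the normal-fluid and superfluid exponents, and an exact third-order law (Theorem 2).
3. For $B>B_0$ and equal viscosities, the stationary statistics are exactly those of the GOY model at every Reynolds number (Corollary 2). The threshold here cannot be lowered below $\sqrt2$.

We know of no earlier proof of these statements.

Section II defines the model and gives its balance equations. Section III contains the results and their proofs, and Sec. IV the conclusions. One algebraic inequality is proved in the Supplemental Material.

## II. MODEL AND BALANCE EQUATIONS

Let $u=u^n$ and $v=u^s$ be the complex shell velocities of the normal fluid and the superfluid, and let $w=u-v$ be the slip. Put $x=\rho_n/\rho\in(0,1)$ and $y=1-x$. The model of Ref. [14] is

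$$
\begin{aligned}
\dot u_m&=\mathcal N_m(u)-\nu_nk_m^2u_m-y\Gamma w_m+f\delta_{m1},\\
\dot v_m&=\mathcal N_m(v)-\nu_sk_m^2v_m+x\Gamma w_m+f\delta_{m1},
\end{aligned}\tag{1}
$$

for $1\le m\le N$. Velocities vanish outside this range, $k_m=k_02^m$, $0<\nu_s\le\nu_n$, and $f\ne0$ is constant. The GOY nonlinearity is $\mathcal N_m(a)=ik_mq_m(a)^*$, with

$$
q_m(a)=a_{m+1}a_{m+2}-\tfrac14a_{m-1}a_{m+1}-\tfrac18a_{m-2}a_{m-1}.\tag{2}
$$

The friction rate is set by the superfluid enstrophy $\Omega_s=Z^2/2$:

$$
\Gamma=\tfrac12B\,\Omega_s^{1/2}=\beta Z,\qquad Z^2=\sum_mk_m^2|v_m|^2,\qquad\beta=B/\sqrt8.\tag{3}
$$

A *stationary state* is an invariant probability measure of Eq. (1), and $\langle\cdot\rangle$ is its average. Limits of long-time averages are examples. Viscosity provides an absorbing ball, so these measures have compact support, and $\langle dF/dt\rangle=0$ for every smooth function $F$ of the velocities. The energy-injection rate is $\epsilon=\mathrm{Re}\langle f^*(xu_1+yv_1)\rangle$.

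For $i\in\{n,s\}$, set $\tau^i_m=\mathrm{Im}(u^i_mu^i_{m+1}u^i_{m+2})$. We treat both kinds of structure function used in Ref. [14]:

$$
S^i_p(m)=\langle|u^i_m|^p\rangle,\qquad
\Sigma^i_p(m)=\big\langle|\tau^i_m-\tfrac14\tau^i_{m-1}|^{p/3}\big\rangle .
$$

A *turbulent limit* is a sequence of stationary states with $\nu_n\to0$ and $N\to\infty$, at fixed $B$, $x$ and $f$, such that

- **(H1)** $\epsilon\to\epsilon_0>0$;
- **(H2)** $S^i_p(m)$ remains bounded for each fixed $m$, $p$ and $i$.

These conditions express a finite rate of dissipation and amplitudes that do not grow with the Reynolds number. We define

$$
\zeta^i_p=\sup\Big\{\zeta:\ \limsup_{\nu_n\to0}\Sigma^i_p(m)=O(k_m^{-\zeta})\ \text{as }m\to\infty\Big\},
$$

and we define $\xi^i_p$ in the same way from $S^i_p$. They are the usual exponents whenever inertial-range power laws exist. Jensen's inequality gives

$$
\zeta^i_p\le\tfrac p3\zeta^i_3,\qquad\xi^i_p\le\tfrac p3\xi^i_3\qquad(p\ge3).\tag{4}
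$$

Let $T_m=k_m\mathrm{Im}(a_ma_{m+1}a_{m+2})$. Then $\mathrm{Re}\,a_m^*\mathcal N_m(a)=T_m-\frac12T_{m-1}-\frac12T_{m-2}$. Summation yields the standard energy flux $\Pi_m$ [15]:

$$
\sum_{j\le m}\mathrm{Re}\,a_j^*\mathcal N_j(a)=-\Pi_m(a),\qquad\Pi_m(a)=-T_m-\tfrac12T_{m-1}.\tag{5}
$$

It vanishes for $m\ge N$. The combination entering $\Sigma_p$ is $G_m/k_m$, where $G_m=T_m-\frac12T_{m-1}$. Since $-\Pi_m=G_m+\sum_{j=1}^{m-1}2^{1-j}G_{m-j}$, we have

$$
\langle|\Pi_m(u^i)|\rangle\le2\sum_{j=0}^{m-1}2^{-j}k_{m-j}\Sigma^i_3(m-j).\tag{6}
$$

We use the abbreviations

$$
Y_m=\sum_{j\le m}|w_j|^2,\qquad D_m=\langle\Gamma Y_m\rangle,\qquad
V_m=\nu_n\sum_{j\le m}k_j^2\big\langle|u_j|^2+|v_j|^2\big\rangle .
$$

By (H2), $V_m\to0$ at fixed $m$ in a turbulent limit. Averaging the time derivative of $\frac12\sum_{j\le m}(x|u_j|^2+y|v_j|^2)$ gives, for $m\ge1$,

$$
\epsilon=x\langle\Pi_m(u)\rangle+y\langle\Pi_m(v)\rangle+xyD_m+\sum_{j\le m}k_j^2\big\langle x\nu_n|u_j|^2+y\nu_s|v_j|^2\big\rangle.\tag{7}
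$$

The last sum is at most $V_m$. Taking $m=N$ shows that $xyD_N\le\epsilon$. Thus $R_m\equiv\epsilon-xyD_m$, the part of the input that escapes friction in the first $m$ shells, is nonnegative and nonincreasing in $m$.

Finally, the slip obeys

$$
\dot w_m=F_m-\Gamma w_m,\qquad F_m=\mathcal N_m(u)-\mathcal N_m(v)-k_m^2(\nu_nu_m-\nu_sv_m).\tag{8}
$$

## III. RESULTS

We first compare the nonlinear amplification of the slip with its frictional damping. We then bound the structure functions, and finally turn to locking.

Controlling the difference of two coupled flows by an energy estimate is familiar from synchronization theory [16]. Here the amplification and the damping are both proportional to $Z$. Their competition is therefore decided by a pure number, independent of the Reynolds number.

**Lemma 1.** *For every finitely supported complex sequence $w$,*

$$
\sum_m|q_m(w)|^2\le\frac{B_0^2}{8}\Big(\sum_m|w_m|^2\Big)^2,\qquad B_0=1.498 .
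$$

Estimates of this form with larger constants are standard [17]. The triangle inequality gives $11\sqrt2/8\simeq1.94$ in place of $B_0$, which does not reach $B=3/2$. The proof of Lemma 1 is in the Supplemental Material.

Write $\kappa=B_0/B$ and $\gamma=1-\kappa$. For a given $m$, let $|a|$ be the Euclidean norm of $(a_{m-1},a_m,a_{m+1},a_{m+2})$, and put $r=|w|$ and $s=|v|$.

**Lemma 2.** *Every solution of Eq. (1) satisfies*

$$
\tfrac12\dot Y_m+\Gamma Y_m\le\kappa\Gamma Y_{m+2}+\Xi_m+\frac{\nu_n}4\sum_{j\le m}k_j^2|v_j|^2,\tag{9}
$$

*where $\Xi_N=0$ and*

$$
\Xi_m\le|\Pi_m(u)|+k_msr^2,\tag{10}
$$

$$
\Xi_m\le-\Pi_m(u)+\tfrac18k_m(5s^3+3sr^2).\tag{11}
$$

*Proof.* Let $\Pi'_m(a)[b]$ be the derivative of the cubic form $\Pi_m$ at $a$ in the direction $b$. Put $a=w+tv$ in Eq. (5), with $t$ real, and add the coefficients of $t^0$ and $t^1$. This gives

$$
\sum_{j\le m}\mathrm{Re}\,w_j^*[\mathcal N_j(u)-\mathcal N_j(v)]=\Xi_m-\sum_{j\le m}\mathrm{Re}\,v_j^*\mathcal N_j(w),
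$$

where $\Xi_m=-\Pi_m(w)-\Pi'_m(w)[v]$. Apply the Cauchy-Schwarz inequality to the last sum, and then Lemma 1 to $w$ truncated at shell $m+2$. The modulus of that sum is at most $(B_0/\sqrt8)ZY_{m+2}=\kappa\Gamma Y_{m+2}$. The viscous terms satisfy

$$
-\mathrm{Re}\,w_j^*[\nu_nw_j+(\nu_n-\nu_s)v_j]\le\tfrac14\nu_n|v_j|^2 .
$$

With Eq. (8), this proves Eq. (9).

The flux consists of two triple products, with weights $k_m$ and $k_m/4$. Each has modulus at most $3^{-3/2}|a|^3$, and its derivative in the direction $b$ has modulus at most $3^{-1/2}|a|^2|b|$. Hence

$$
|\Pi_m(a)|\le\tfrac14k_m|a|^3,\qquad|\Pi'_m(a)[b]|\le\tfrac34k_m|a|^2|b|.\tag{12}
$$

If $r\le s$, the definition of $\Xi_m$ now gives $\Xi_m\le k_msr^2$. For any $r$ and $s$, expanding $\Pi_m(w+v)$ gives

$$
\Xi_m=-\Pi_m(u)+\Pi'_m(v)[w]+\Pi_m(v)\le-\Pi_m(u)+\tfrac14k_m(3s^2r+s^3).
$$

This yields Eq. (10) when $r>s$. It also yields Eq. (11), because $2s^2r\le s^3+sr^2$. ∎

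The point of Eqs. (10) and (11) is that they contain no term $r^3$. Friction could not control such a term, since $\Gamma$ depends only on the superfluid.

Define the mean absolute flux $\Phi_m=x\langle|\Pi_m(u)|\rangle+y\langle|\Pi_m(v)|\rangle$.

**Theorem 1.** *Let $B>B_0$. Every stationary state has the following properties, for all $x$, $N$ and $0<\nu_s\le\nu_n$.*

*(a) For $3\le m\le N$,*

$$
5\Phi_{m-2}+\Phi_m\ge\gamma\epsilon-6V_m.\tag{13}
$$

*(b) Any set of $L\ge104/(\gamma xy)$ shells contains a shell $m$ at which, for both $i=n$ and $i=s$,*

$$
10\,k_m\sum_{j=m-1}^{m+2}S^i_3(j)\ge\tfrac12\gamma\epsilon-2V_m.\tag{14}
$$

*Proof.* Put $\Delta_m=D_{m+2}-D_{m-2}=\langle\Gamma r^2\rangle$. Since $k_ms\le2Z$ and $\beta>1/2$,

$$
k_m\langle sr^2\rangle\le4\Delta_m.\tag{15}
$$

(a) Average Eq. (9) and use Eqs. (10) and (15):

$$
D_m\le\kappa D_{m+2}+\langle|\Pi_m(u)|\rangle+4\Delta_m+\tfrac14V_m .
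$$

Multiply by $xy$. We have $xyD_m=\epsilon-R_m$, $xyD_{m+2}\le\epsilon$, $xy\Delta_m\le R_{m-2}$ and $R_m\le R_{m-2}$. Therefore

$$
\gamma\epsilon\le5R_{m-2}+\Phi_m+\tfrac14V_m .
$$

Equation (7) gives $R_{m-2}\le\Phi_{m-2}+V_m$, and Eq. (13) follows.

(b) Average Eq. (9) again, now using Eqs. (11) and (15) and $D_{m+2}\le D_m+\Delta_m$:

$$
\gamma D_m+\langle\Pi_m(u)\rangle\le\tfrac58k_m\langle s^3\rangle+\tfrac52\Delta_m+\tfrac14V_m .
$$

Equations (7) and (12) give

$$
R_m\le x\langle\Pi_m(u)\rangle+\tfrac14yk_m\langle s^3\rangle+V_m .
$$

Add $x$ times the first inequality to the second, so that the normal-fluid flux cancels. Since $R_m+\gamma xD_m\ge\gamma(R_m+xyD_m)=\gamma\epsilon$, we obtain

$$
\gamma\epsilon\le\tfrac58k_m\langle s^3\rangle+\tfrac52\Delta_m+\tfrac54V_m .
$$

Separating the cases $r\le s/2$ and $r>s/2$ shows that $s^3\le8|u|^3+4sr^2$. By Eq. (15), for either fluid,

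$$
\gamma\epsilon\le5k_m\langle|u^i|^3\rangle+13\Delta_m+2V_m .
$$

Moreover, $|u^i|^3\le2\sum_{j=m-1}^{m+2}|u^i_j|^3$. Finally, $\sum_m\Delta_m\le4D_N\le4\epsilon/(xy)$, so one of the $L$ shells has $13\Delta_m\le\gamma\epsilon/2$. ∎

**Corollary 1.** *In every turbulent limit with $B>B_0$, at every normal-fluid fraction, and for all $p\ge3$,*

$$
\xi^n_p\le p/3,\qquad\xi^s_p\le p/3,\qquad\min(\zeta^n_p,\zeta^s_p)\le p/3 .
$$

*Proof.* By Eq. (4), it suffices to treat $p=3$. Suppose that $\zeta^n_3$ and $\zeta^s_3$ both exceed 1. Then Eq. (6) and (H2) imply that $\limsup_{\nu_n\to0}\Phi_m\to0$ as $m\to\infty$. This contradicts Eq. (13), because $V_m\to0$ and $\epsilon\to\epsilon_0>0$.

Suppose instead that $\xi^i_3>1$. Fix $L$ consecutive shells, let $\nu_n\to0$, and then move these shells to infinity. The left side of Eq. (14) tends to zero on all of them, which is again a contradiction. ∎

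In both windows of Ref. [14] the fits give $\zeta^n_3\simeq\zeta^s_3>1$ at $B=3/2$. Corollary 1 shows that these cannot be asymptotic exponents.

Theorem 1 also limits the excess that a finite scaling range can display. Suppose that $k_m\Sigma^i_3(m)\le A\epsilon\,2^{-\delta m}$ for both fluids and all $m\le M$, where $\epsilon>0$, $0<\delta\le1/2$, $3\le M\le N$ and $V_M\le\gamma\epsilon/12$. Equation (6) gives $\Phi_m\le7A\epsilon\,2^{-\delta m}$, and Eq. (13) then gives

$$
\delta\le M^{-1}\log_2(154A/\gamma).\tag{16}
$$

If the energy is bounded, $M$ can grow as $\frac12\log_2(1/\nu_n)$. At fixed amplitude $A$, an excess sustained over that range is therefore $O(1/\log Re)$. Because $\gamma$ is small at $B=3/2$, Eq. (16) does not contradict the finite-range fits of Ref. [14].

We next consider locking. Write $Y=Y_N$. Equation (9) with $m=N$ reads

$$
\dot Y\le-2\gamma\beta ZY+\tfrac12\nu_nZ^2.\tag{17}
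$$

**Theorem 2.** *Consider a turbulent limit that satisfies one of the following conditions.*

*(A) $B>B_0$, the ratio $\nu_s/\nu_n$ is bounded below, and for some $p_0>3$ and $\xi\in(1,2]$ we have $S^i_{p_0}(m)\le Ck_m^{-\xi}$, uniformly in $m$, $i$ and $\nu_n$.*

*(B) $B>0$ is arbitrary, and $\Omega_s\to\infty$ in probability.*

*Then, for each fixed $m$ and $p>0$:*

*(i) $\langle|w_m|^p\rangle\to0$ and $D_m\to0$.*

*(ii) Each fluid carries the full flux, $\langle\Pi_m(u^i)\rangle\to\epsilon_0$, and*

$$
\big\langle\mathrm{Im}(u^i_mu^i_{m+1}u^i_{m+2})\big\rangle\to-\frac{2\epsilon_0}{3k_m}\big[1-(-2)^{-m}\big].\tag{18}
$$

*(iii) $\zeta^n_p=\zeta^s_p$ and $\xi^n_p=\xi^s_p$, and all four are at most $p/3$ when $p\ge3$.*

*(iv) Every limit law of $u$ is a stationary statistical solution of the forced inviscid GOY model $\dot U_m=\mathcal N_m(U)+f\delta_{m1}$. That is, the time derivative of every polynomial in finitely many $U_m,U_m^*$ has mean zero.*

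*Under (A) the total slip also vanishes, at the rate*

$$
\Big\langle\Big(\frac Y{1+Y}\Big)^2\Big\rangle\le C\nu_n^{b/2},\qquad b=\frac{\xi-1}{p_0-2}.\tag{19}
$$

Condition (A) asks that one structure function decay uniformly faster than $1/k$. For comparison, the sixth-order exponents fitted in Ref. [14] all exceed 1.7.

Condition (B) describes a dense vortex tangle, the regime for which the HVBK equations are intended. It holds, for instance, if $\limsup_{\nu_n\to0}\langle|v_m|^{-1}\rangle=O(k_m^h)$ with $h<1$, because $Z\ge k_m|v_m|$.

*Proof.* Constants $C$ may depend on the fixed parameters, but not on the member of the sequence. We first show that $w_m\to0$ in probability under each condition.

*Step 1: condition (B).* Equation (8) gives

$$
\langle\Gamma|w_m|^2\rangle=\mathrm{Re}\langle w_m^*F_m\rangle.\tag{20}
$$

By (H2) the right side is bounded by a constant $C_m$. For any $\eta,\Lambda>0$,

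$$
\mathrm{Prob}(|w_m|>\eta)\le\mathrm{Prob}(\Gamma\le\Lambda)+C_m/(\Lambda\eta^2).
$$

Let $\nu_n\to0$ and then $\Lambda\to\infty$.

*Step 2: condition (A), the source of slip.* Write $\nu=\nu_n$. Equation (7) with $m=N$ gives $S^i_2(j)\le C/(\nu k_j^2)$. Put $\vartheta=(p_0-3)/(p_0-2)$. Hölder's inequality $S_3\le S_2^{\vartheta}S_{p_0}^{1-\vartheta}$ gives

$$
k_jS^i_3(j)\le C(\nu k_j)^{-\vartheta}k_j^{-b}.\tag{21}
$$

Choose $M$ with $1\le\nu k_M<2$. Split $Z^2=Z_<^2+Z_>^2$ into the shells $j\le M$ and $j>M$.

If $M\ge N$, then $Z_>=0$. Otherwise, subtracting Eq. (7) at $M$ from Eq. (7) at $N$ shows that $y\nu_s\langle Z_>^2\rangle\le\Phi_M$. In both cases, Eqs. (12) and (21) give

$$
\nu\langle Z_>^2\rangle\le C\nu^b .
$$

For the other shells, Minkowski's inequality and Eq. (21) give

$$
\big(\nu^2\langle Z_<^3\rangle\big)^{1/3}\le C\nu^{b/3}\sum_{j\le M}(\nu k_j)^{(2-\vartheta-b)/3}\le C\nu^{b/3},
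$$

because $\xi\le2$ implies $2-\vartheta-b\ge1$.

Let $g=Y/(1+Y)$, $I=\langle ZYg\rangle$ and $K=\nu\langle Z^2g\rangle$. The product $g\dot Y$ is a time derivative. Multiplying Eq. (17) by $g$ and averaging therefore gives $4\gamma\beta I\le K$. Since $g\le\min(1,Y)$, the Cauchy-Schwarz inequality gives

$$
K\le I^{1/2}\big(\nu^2\langle Z_<^3\rangle\big)^{1/2}+\nu\langle Z_>^2\rangle .
$$

Together these imply

$$
I+K\le C\nu^b.\tag{22}
$$

*Step 3: condition (A), removal of the weight $Z$.* Equation (22) still allows a large slip while the superfluid is nearly at rest. The forcing excludes this.

By Eq. (17), $d(g^2)/dt\le\nu Z^2g$. This derivative has mean zero, so $\langle|d(g^2)/dt|\rangle\le2K$. Put $\theta=\mathrm{Re}(f^*v_1)$. Then $|\theta|\le CZ$, and Eq. (1) gives

$$
\big|\dot\theta-|f|^2\big|\le C\big(Z+Z|w_1|+|v_2v_3|\big).
$$

Average the time derivative of $g^2\sin\theta$, and use $\cos\theta\ge1-|\theta|$:

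$$
|f|^2\langle g^2\rangle\le2K+C\big\langle g^2(Z+Z|w_1|+|v_2v_3|)\big\rangle .
$$

Both $g$ and $g|w_1|$ are at most $Y$, so the first two terms in the last average are each at most $I$. By (H2), the third satisfies

$$
\langle g^2|v_2v_3|\rangle\le\langle g^4|v_2|\rangle^{1/2}\langle|v_2||v_3|^2\rangle^{1/2}\le CI^{1/2}.
$$

With Eq. (22), this proves Eq. (19). In particular, $w_m\to0$ in probability.

*Step 4: consequences.* By (H2), every continuous function of finitely many shell velocities with polynomial growth is uniformly integrable along the sequence. Hence $\langle|w_m|^p\rangle\to0$, and Eq. (20) gives $D_m\to0$. This proves (i).

For the same reason, the average of such a function of $u$ differs from the corresponding average for $v$ by $o(1)$. The two fluids thus have equal exponents, and Eq. (7) gives $\langle\Pi_m(u^i)\rangle\to\epsilon_0$. The limiting values of $\langle T_m\rangle$ solve $T_m+\frac12T_{m-1}=-\epsilon_0$ with $T_0=0$, which is Eq. (18). The nonzero flux, with Eqs. (6) and (12), implies $\zeta^i_3\le1$ and $\xi^i_3\le1$. Equation (4) completes (iii).

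For (iv), the velocity $U=xu+yv$ obeys the exact equation

$$
\dot U_m=\mathcal N_m(U)+f\delta_{m1}+xy\,\mathcal N_m(w)-k_m^2(x\nu_nu_m+y\nu_sv_m).
$$

The last two terms, and also $u_m-U_m$, tend to zero in every $L^p$. By (H2) the laws are tight in the product topology, and we may pass to the limit in the stationarity identity for any polynomial. ∎

Equation (18) is the single-fluid law [15]. Neither $B$ nor $\rho_n/\rho$ appears in it, or in the limiting equation in (iv).

**Corollary 2.** *Let $B>B_0$ and $\nu_n=\nu_s=\nu$. Every solution satisfies $Y(t)\le Y(0)e^{-2\nu k_1^2t}$. The stationary states of Eq. (1) are exactly those of the GOY model with viscosity $\nu$, with $u=v$.*

*Proof.* The viscous term in Eq. (8) is now $-\nu k_m^2w_m$, so the proof of Lemma 2 gives $\frac12\dot Y\le-\gamma\Gamma Y-\nu k_1^2Y$. Every stationary state is therefore supported on $w=0$, where Eq. (1) reduces to the GOY model. ∎

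At $B=3/2$, any dependence of the statistics on $\rho_n/\rho$ thus requires unequal viscosities.

The threshold for this decay is nearly optimal. For $N\ge3$, consider the fixed point $u_m=v_m=f\delta_{m1}/(\nu k_1^2)$, where $Z=|f|/(\nu k_1)$. The linearized equations for $(w_2,w_3^*)$ are closed. Their matrix is Hermitian, with diagonal entries $-(\beta Z+\nu k_j^2)$, $j=2,3$, and off-diagonal entries of modulus $Z/2$. If $B<\sqrt2$, then $\beta<1/2$, and the matrix has a positive eigenvalue for small $\nu$. The optimal threshold therefore lies between $\sqrt2\simeq1.414$ and $1.498$.

## IV. CONCLUSIONS

We have shown that, for $B>1.498$, mutual friction cannot steepen the third-order scaling of the HVBK shell model beyond K41 at infinite Reynolds number. The underlying inequalities hold in every stationary state. Their consequence for the exponents uses only the conditions (H1) and (H2) that define the turbulent limit. This covers the whole $B=3/2$ survey of Shukla and Pandit [14], and shows that the two windows above K41 are not asymptotic. Under the hypotheses of Theorem 2, we have also derived the locking that was previously inferred from closures and simulations [9,12,13]. Condition (B) extends these conclusions to the values $B\simeq1$ that occur in helium II at intermediate temperatures.

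Three limitations remain. We assume (H1) and (H2), and do not derive them from the dynamics. For $B\le B_0$, we do not know whether condition (B) can be dropped. Finally, for unequal viscosities we have not proved that the exponents equal those of the viscous GOY model. Theorem 2(iv) reduces this to a single-fluid question: whether the inviscid GOY solutions selected by different small-scale dissipation mechanisms have the same exponents.

## References

[1] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

[2] P. Constantin, W. E, and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).

[3] T. D. Drivas and G. L. Eyink, arXiv:1710.05205.

[4] J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, and F. Weber, arXiv:1803.09695.

[5] E. Rusaouen *et al.*, arXiv:1709.10318.

[6] E. Varga *et al.*, arXiv:1806.11353.

[7] L. Biferale *et al.*, arXiv:1711.08246.

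[8] Z. Zhang, I. Danaila, E. Lévêque, and L. Danaila, arXiv:2303.06631.

[9] J. I. Polanco, P.-E. Roche, L. Danaila, and E. Lévêque, Proc. Natl. Acad. Sci. USA (2025), doi:10.1073/pnas.2426598122.

[10] D. H. Wacks and C. F. Barenghi, Phys. Rev. B **84**, 184505 (2011).

[11] E. B. Gledzer, Sov. Phys. Dokl. **18**, 216 (1973); M. Yamada and K. Ohkitani, J. Phys. Soc. Jpn. **56**, 4210 (1987).

[12] L. Boué, V. L'vov, A. Pomyalov, and I. Procaccia, arXiv:1207.6284.

[13] V. S. L'vov, S. V. Nazarenko, and L. Skrbek, J. Low Temp. Phys. **145**, 125 (2006).

[14] V. Shukla and R. Pandit, *Multiscaling in superfluid turbulence: A shell-model study*, arXiv:1508.00448.

[15] D. Pisarenko, L. Biferale, D. Courvoisier, U. Frisch, and M. Vergassola, Phys. Fluids A **5**, 2533 (1993).

[16] E. Carlson, A. Farhat, V. R. Martinez, and C. Victor, arXiv:2408.01064.

[17] P. Constantin, B. Levant, and E. S. Titi, arXiv:physics/0511075.

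[18] T. S. Motzkin and E. G. Straus, Canad. J. Math. **17**, 533 (1965).

## SUPPLEMENTAL MATERIAL

*Proof of Lemma 1.* All sums run over the integers. Put $e_j=|w_j|^2$ and $z_j=w_{j+3}w_j^*$, and normalize so that $\sum_je_j=1$. Define

$$
A_d=\sum_je_je_{j+d},\qquad X_d=\sum_je_{j+d}\,\mathrm{Re}\,z_j,\qquad W=\sum_j\mathrm{Re}(z_jz_{j+1}).
$$

Note that $\sum_j|z_j|^2=A_3$. Expanding Eq. (2) gives

$$
Q\equiv\sum_m|q_m(w)|^2=\tfrac{65}{64}A_1+\tfrac1{16}A_2-\tfrac12X_2+\tfrac1{16}X_1-\tfrac14W .
$$

We cancel the phase-dependent terms by adding two nonnegative sums:

$$
Q_1=\sum_j\big|z_j+\tfrac18z_{j+1}^*+t_2e_{j+2}-t_1e_{j+1}+t_0e_j\big|^2,
$$

$$
Q_2=\sum_je_{j+2}\,\big|0.15\,w_{j+3}+0.2\,w_j\big|^2 .
$$

Here $t_2=0.22$, $t_1=0.05875$ and $t_0=t_1/8$, all exactly. Table I lists every coefficient in the three expansions.

**Table I.** Coefficients in $Q$, $Q_1$, $Q_2$ and their sum.

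| Term | $Q$ | $Q_1$ | $Q_2$ | Sum |
|---|---|---|---|---|
| $A_0$ | 0 | $t_0^2+t_1^2+t_2^2$ | 0 | $<0.0520$ |
| $A_1$ | $65/64$ | $-2t_1(t_0+t_2)$ | $0.0225$ | $<1.0115$ |
| $A_2$ | $1/16$ | $2t_0t_2$ | $0.04$ | $<0.1058$ |
| $A_3$ | 0 | $65/64$ | 0 | $65/64$ |
| $X_2$ | $-1/2$ | $2t_2$ | $0.06$ | 0 |
| $X_1$ | $1/16$ | $t_2/4-2t_1$ | 0 | 0 |
| $X_0$ | 0 | $2t_0-t_1/4$ | 0 | 0 |
| $X_{-1}$ | 0 | $t_0/4$ | 0 | $t_0/4<0.002$ |
| $W$ | $-1/4$ | $1/4$ | 0 | 0 |

The one remaining phase-dependent term satisfies

$$
|X_{-1}|\le\sum_je_{j-1}|w_j||w_{j+3}|\le\tfrac12(A_1+A_4).
$$

Since every $A_d$ is nonnegative,

$$
Q\le Q+Q_1+Q_2\le0.053\,(A_0+2A_2+2A_4)+\tfrac{65}{64}(A_1+A_3).
$$

We finish with a two-coloring bound in the spirit of Motzkin and Straus [18]. Let $E$ be the sum of $e_j$ over even $j$, so that the sum over odd $j$ is $1-E$. Then

$$
A_0+2A_2+2A_4\le E^2+(1-E)^2,\qquad A_1+A_3\le E(1-E).
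$$

Using $E(1-E)\le1/4$, we conclude that

$$
Q\le0.053+\big(\tfrac{65}{64}-0.106\big)E(1-E)\le0.28040625<0.2805005=\frac{B_0^2}8 .\qquad∎
$$
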